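\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\Psix}{\mathrm{P}_{\mathrm{VI}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{On the crystal limit of linear $q$-difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
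\subjclass[2020]{39A13, 33E17, 34M50, 39A45}

\begin{document}
\begin{abstract}
We study the Riemann-Hilbert correspondence for linear $q$-difference systems of any rank, Fuchsian or irregular, as $q\to0$. It is holomorphic at $q=0$, its limit is an explicit isomorphism of affine varieties, and it is an algebraic isomorphism modulo every power of $q$. For the $q$-difference sixth Painlev\'e equation, we give a closed formula for the whole expansion. We also show that, in suitable monodromy coordinates, the limit is bi-rational under every scaling of the variables and parameters by rational powers of $q$.
\end{abstract}
\maketitle

\section{Introduction}
The monodromy data of a linear $q$-difference system are, in general, transcendental functions of its coefficients. Joshi and Roffelsen \cite{JRc} found that they can become algebraic in the crystal limit $q\to0$, a name borrowed from quantum groups \cite{Kas}. They treated the $2\times2$ Fuchsian system of degree two that underlies the $q$-difference sixth Painlev\'e equation $q\Psix$ \cite{JS}. They proved that its Riemann-Hilbert map has a convergent expansion in $q$, with holomorphic coefficients, whose leading term is an isomorphism onto an affine Segre surface.

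Three problems were left open in \cite[\S4]{JRc}. The first is to extend the result to all Fuchsian systems, such as those of the $q$-Garnier equations \cite{Sak}, and to irregular ones, such as Murata's \cite{Mur}. The second is to determine the later terms of the expansion. The third concerns other scalings of the variables. This paper addresses all three.

We consider an arbitrary system
\begin{equation}\label{eq:sys}
Y(qz)=A(z)Y(z),\qquad A(z)\in GL_n(\C(z)).
\end{equation}
Our main result, Theorem \ref{thm:main}, states that the crystal limit of its Riemann-Hilbert map exists and is an explicit isomorphism of affine varieties. Moreover, every later term is a regular function, and every truncation of the expansion is again an isomorphism. No condition is imposed on the rank, the slopes, the exponents or irreducibility. For $q\Psix$, Theorem \ref{thm:pvi} gives all the later terms in closed form, in the coordinates of \cite{JRc}. Theorem \ref{thm:scal} and Corollary \ref{cor:scal} show that bi-rationality persists when the initial values, the time and the parameters are scaled with $q$.

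For fixed $q\neq0$, the correspondence goes back to Birkhoff \cite{Bir}; see \cite{Sau,ORS} for the Fuchsian theory and \cite{JR,Rof} for $q\Psix$. At an irregular singularity with integral slopes, the local invariants are the coefficients of the Birkhoff-Guenther normal form \cite{BG,RSZ}. Bridgeland and van der Put \cite{BP} recently proved a general equivalence of categories, stated by Kontsevich and Soibelman, between systems \eqref{eq:sys} and pairs of filtered bundles on $\C^*/q^\Z$ that are identified at the generic point. Our monodromy data are a matrix form of these objects. The expansions for $q\Psix$ in \cite{JNS,Rof} are in the time variable, at fixed $q$. To our knowledge, \cite{JRc} is the only earlier study of the correspondence at $q=0$.

Our proof rests on the fact that a gauge transformation degenerates to a one-sided multiplication as $q\to0$. A similar contraction argument is used for $\Phi$-modules by Pappas and Rapoport \cite{PR}.

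\subsection{Outline}
Section \ref{s:lin} treats the linear problem and its canonical solutions. The main theorem is proved in \S\ref{s:rh}. The later terms are computed in \S\ref{s:later}, and other scalings are the subject of \S\ref{s:scal}. We conclude in \S\ref{s:conc}.

\subsection{Notation}
Following \cite{JRc}, a superscript $\diamond$ marks the value at $q=0$. We put $(z;q)_\infty=\prod_{m\ge0}(1-q^mz)$ and
\[
\langle z\rangle=(qz;q)_\infty(q/z;q)_\infty,\qquad
\theta_q(z)=(1-z)(q;q)_\infty\langle z\rangle=\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}z^m .
\]
Several arguments of $\theta_q$ denote a product. For $\lambda\in\Z^n$, we write $z^\lambda=\diag(z^{\lambda_1},\dots,z^{\lambda_n})$. For a matrix $X$ of complex power series, $\|X\|$ is the maximum, over the rows, of the sum of the absolute values of all coefficients in that row. This norm is submultiplicative. Throughout, $S$ is a commutative $\C$-algebra.

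\section{Crystal limit of the linear problem}\label{s:lin}
In this section, we define the spaces of linear problems and show that their local normal forms and canonical solutions are holomorphic at $q=0$.

\subsection{A local factorisation}
Fix integers $\lambda_1\ge\dots\ge\lambda_n$ and a matrix $K\in GL_n(\C)$. Let $\cG=I+y\,\mathrm{Mat}_n(S[[y]])$. Let $P$ be the linear projection that keeps, in entry $(i,j)$, the terms $y^s$ with $1\le s\le\lambda_i-\lambda_j$, and discards all others. Then $\cN_\lambda=I+\operatorname{im}P$ is a group of upper unitriangular polynomial matrices. For $\gamma\in\cG$,
\begin{equation}\label{eq:P}
y^{-\lambda}\gamma\, y^{\lambda}\in\cG\iff P(\gamma)=0 .
\end{equation}

\begin{lemma}\label{lem:fact}
For each $\gamma\in\cG$, there is a unique $M(\gamma)\in\cN_\lambda$ with $P(\gamma M(\gamma))=0$. It is polynomial in finitely many coefficients of $\gamma$. Every $B\in\cG Ky^{-\lambda}\cG$ factorises uniquely as
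\[
B=\Phi^\diamond Ky^{-\lambda}N^\diamond,\qquad \Phi^\diamond\in\cG,\quad N^\diamond\in\cN_\lambda .
\]
Explicitly, $N^\diamond=M(B_+)^{-1}$, where $B_+$ is the upper unitriangular factor in the Gauss decomposition of $K^{-1}B$. In particular, $N^\diamond$ is polynomial in the coefficients of $B$.
\end{lemma}
\begin{proof}
With $\gamma=I+h$ and $M=I+m$, the condition reads $m=-P(h+hm)$. Since $y$ divides $h$, this determines the coefficients of $m$ recursively.

If $B=\gamma_1Ky^{-\lambda}\gamma_2$, then $N^\diamond=M(\gamma_2)^{-1}$ gives a factorisation, by \eqref{eq:P}. Given any factorisation, write $K^{-1}\Phi^\diamond K=\gamma_-\gamma_+$ in $\cG$, with $\gamma_-$ lower triangular and $\gamma_+$ upper unitriangular. Then $B_+=y^\lambda\gamma_+y^{-\lambda}N^\diamond$, so $P(B_+(N^\diamond)^{-1})=0$. This proves the formula and uniqueness. Finally, the entries of $B_+$ are minors of $K^{-1}B$ divided by leading principal minors, and the latter have the form $y^{-\lambda_1-\dots-\lambda_i}(1+O(y))$.
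\end{proof}

\subsection{Spaces of linear problems}
A \emph{type} consists of integer vectors $\mu$ and $\nu$, with $\mu_1\le\dots\le\mu_n$ and $\nu_1\ge\dots\ge\nu_n$, matrices $\Theta,K\in GL_n(\C)$, and points $x_1,\dots,x_p\in\C^*$. We require $p=\sum_i(\nu_i-\mu_i)$ and $\det\Theta=\det K\prod_k(-x_k)$.

\begin{definition}\label{def:A}
The space $\cA$ of linear problems of a given type consists of the pairs $(A,H)$, with $A(z)$ a matrix Laurent polynomial and $H\in GL_n$, such that
\begin{gather}
A(1/y)\in\cG Ky^{-\nu}\cG,\qquad \big(H^{-1}A(y)H\big)^T\in\cG\,\Theta^Ty^{\mu}\cG,\label{eq:cosets}\\
\det A(z)=\det\Theta\; z^{\mu_1+\dots+\mu_n}\prod_{k=1}^p(1-z/x_k).\label{eq:detA}
\end{gather}
\end{definition}

Only the powers $z^{\mu_1},\dots,z^{\nu_1}$ occur in $A$. By Lemma \ref{lem:fact}, the conditions are polynomial equations. Thus $\cA$ is an affine variety, which we allow to be reducible or non-reduced.

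Every system \eqref{eq:sys} is covered, up to a scalar factor and a constant conjugation. Indeed, after clearing denominators, the Smith normal form gives $A(1/y)=\gamma_1y^{-\nu}\gamma_2$ with $\gamma_1,\gamma_2\in GL_n(\C[[y]])$. Conjugation by $\gamma_2(0)$ yields the first condition in \eqref{eq:cosets}, with $K=\gamma_2(0)\gamma_1(0)$. The same argument at $z=0$ provides $\mu$, $\Theta$ and $H$.

We call a type \emph{ordinary} if $K$ commutes with $z^\nu$ and $\Theta$ commutes with $z^\mu$. We call it \emph{Fuchsian} if $\mu=0$ and $\nu=(d,\dots,d)$. In the Fuchsian case, \eqref{eq:cosets} says that
\begin{equation}\label{eq:fuchs}
A(z)=A_0+zA_1+\dots+z^dA_d,\qquad A_d=K,\qquad A_0=H\Theta H^{-1}.
\end{equation}

\subsection{Crystal limit of canonical solutions}
Both local problems, at $0$ and at $\infty$, have the form
\begin{equation}\label{eq:local}
B(y)\Phi(qy)=\Phi(y)\,Ky^{-\lambda}N(y),\qquad \Phi\in\cG,\quad N\in\cN_\lambda .
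\end{equation}

\begin{proposition}\label{prop:local}
Let $B\in\cG Ky^{-\lambda}\cG$ be a Laurent polynomial.
\begin{enumerate}
\item[(a)] If $q\in S$ is nilpotent, then \eqref{eq:local} has a unique solution, and $\Phi$ is a polynomial. For $q=0$, it is the pair $(\Phi^\diamond,N^\diamond)$ of Lemma \ref{lem:fact}.
\item[(b)] Let $S=\C$, and let $B$ range over a compact set of matrices of bounded degree. For every sufficiently large $b$, there is an $r>0$ such that \eqref{eq:local} has exactly one solution with $\|\Phi\|\le b$ whenever $|q|<r$. This solution is holomorphic in $(q,B)$, and $\Phi$ is entire in $y$. Its Taylor expansion modulo $q^k$ is the solution in \textup{(a)}.
\item[(c)] Let $S=\C$. If $K$ commutes with $y^\lambda$ and $|q|\,\|K\|\,\|K^{-1}\|<1$, then \eqref{eq:local} has at most one solution with $\Phi$ convergent.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\gamma=N^\diamond(y)\Phi(qy)$. Equation \eqref{eq:local} becomes
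\[
\Phi=\Phi^\diamond K\,\big(y^{-\lambda}\gamma N^{-1}y^\lambda\big)K^{-1}.
\]
By \eqref{eq:P}, this forces $N=M(\gamma)^{-1}$. Hence \eqref{eq:local} is equivalent to the fixed-point equation
\begin{equation}\label{eq:fix}
\Phi(y)=\mathcal T\big(\Phi(qy)\big),\qquad
\mathcal T(X):=\Phi^\diamond Ky^{-\lambda}N^\diamond X\,M(N^\diamond X)\,y^\lambda K^{-1}.
\end{equation}
Here $\mathcal T$ is a polynomial map from $\cG$ to $\cG$. It preserves matrix polynomials, and $\mathcal T(I)=\Phi^\diamond$. Define $\Phi^{[0]}=I$ and $\Phi^{[k+1]}(y)=\mathcal T(\Phi^{[k]}(qy))$.

If $X,X'\in\cG$ agree modulo $q^k$, then $X(qy)$ and $X'(qy)$ agree modulo $q^{k+1}$, because their constant terms are equal. So, for nilpotent $q$, the iteration stabilises at the unique solution. This proves (a).

Over $\C$, we have $\|X(qy)-X'(qy)\|\le|q|\,\|X-X'\|$, and $\mathcal T$ is Lipschitz on bounded sets, uniformly in $B$. Take $b>1+\sup\|\Phi^\diamond\|$. For small $q$, the right-hand side of \eqref{eq:fix} maps the ball $\|\Phi\|\le b$ to itself and is a contraction with constant $O(q)$. The iterates are polynomial in $(q,B)$. They converge uniformly, and $\Phi-\Phi^{[k]}=O(q^k)$. Finally, the identity $\Phi(y)=B(y)\Phi(qy)N^{-1}y^\lambda K^{-1}$ continues $\Phi$ to all of $\C$. This proves (b).

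For (c), let $(\Phi,N)$ and $(\Phi',N')$ be convergent solutions, and put $\Phi^{-1}\Phi'=I+X$. Then
\[
I+X=Ky^{-\lambda}Z\,y^\lambda K^{-1},\qquad Z=NN'^{-1}+NX(qy)N'^{-1},
\]
so $X$ is entire. We have $P(Z)=0$ by \eqref{eq:P}, while $NN'^{-1}-I\in\operatorname{im}P$. Therefore $Z-I=(1-P)\big(NX(qy)N'^{-1}\big)$, and
\begin{equation}\label{eq:uniq}
\|X\|\le|q|\,\|K\|\,\|K^{-1}\|\,\|N\|\,\|N'^{-1}\|\,\|X\| .
\end{equation}
Now conjugate the whole problem by the constant matrix $s^\lambda$. This fixes $K$, and sends $N$ and $N'$ to $I$ as $s\to0$. For small $s$, \eqref{eq:uniq} then gives $X=0$, and so $N=N'$.
\end{proof}

We apply the proposition to the two matrices in \eqref{eq:cosets}. At $z=0$, we transpose the resulting solution and multiply it by $H^{-1}$ on the right. This gives normal forms
\[
\Lambda_\infty(z)=Kz^\nu N_\infty(1/z),\qquad \Lambda_0(z)=N_0(z)^Tz^\mu\Theta,\qquad N_\infty\in\cN_\nu,\quad N_0\in\cN_{-\mu},
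\]
and \emph{canonical solutions} $\Phi$ and $U$ of
\begin{equation}\label{eq:canon}
\begin{aligned}
A(z)\Phi(q/z)&=\Phi(1/z)\Lambda_\infty(z),&\Phi(0)&=I,\\
U(qz)A(z)&=\Lambda_0(z)U(z),&U(0)&=H^{-1}.
\end{aligned}
\end{equation}
In the notation of \cite{JRc}, $\Psi_\infty(z)=\Phi(q/z)$ and $\Psi_0(z)=U(z)^{-1}$. Taking determinants in \eqref{eq:canon} and iterating gives $\det U=\delta_0/\det H$ and $\det\Phi=\delta_\infty$, where
\[
\delta_0(z)=\prod_{k=1}^p(z/x_k;q)_\infty,\qquad \delta_\infty(y)=\prod_{k=1}^p(x_ky;q)_\infty .
\]

\begin{remark}
For Fuchsian types, $N_0=N_\infty=I$. For ordinary types, $\Lambda_0$ and $\Lambda_\infty$ are the Birkhoff-Guenther normal forms of \cite{BG,RSZ}, up to a shift by one in the range of exponents allowed off the diagonal. Thus $N_0$ and $N_\infty$ carry the $q$-Stokes data. For example, if $\lambda=(1,0)$ and $K=I$, then
\[
B=\begin{bmatrix}y^{-1}&\sum_{m\ge0} b_my^m\\0&1\end{bmatrix}\quad\text{gives}\quad N_{12}=y\sum_{m\geq0} q^{m(m+1)/2}b_m ,
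\]
a $q$-Borel transform. For the remaining types, which include those with non-integral slopes, we take $N_0$ and $N_\infty$ as the local part of the monodromy data. By \eqref{eq:uniq}, for small $q$, distinct normal forms in a bounded set are never related by a convergent element of $\cG$.
\end{remark}

\section{The monodromy space and the Riemann-Hilbert correspondence}\label{s:rh}
In this section, we define the monodromy space in a form that makes sense at $q=0$, and prove the main theorem.

\subsection{Monodromy data}
We regard the connection matrix as a function on the curve $zy=q$, the standard local model for the degeneration of $\C^*/q^\Z$. A matrix function on this curve has a unique expression
\[
\Gamma(z,y)=\sum_{m\ge0}\Gamma_mz^m+\sum_{m\ge1}\Gamma_{-m}y^m .
\]
For $q\in\C$, we require both series to be entire. For nilpotent $q\in S$, we require them to be polynomials.

\begin{definition}\label{def:M}
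The monodromy space $\cM_q$ consists of the quadruples $(N_0,N_\infty,\Gamma,c)$, with $N_0\in\cN_{-\mu}$, $N_\infty\in\cN_\nu$ and $c$ an invertible scalar, such that
\begin{align}
\Lambda_0(z)\,\Gamma(z,q/z)&=\Gamma(qz,1/z)\,\Lambda_\infty(z),\label{eq:M1}\\
\det\Gamma(z,y)&=c\,\delta_0(z)\,\delta_\infty(y).\label{eq:M2}
\end{align}
The Riemann-Hilbert map is $\RH_q(A,H)=\big(N_0,N_\infty,U(z)\Phi(y),\det H^{-1}\big)$.
\end{definition}

This map takes values in $\cM_q$, since both sides of \eqref{eq:M1} equal $U(qz)A(z)\Phi(q/z)$. Write $C(z)=\Gamma(z,q/z)$. For $q\ne0$, this is Birkhoff's connection matrix $\Psi_0^{-1}\Psi_\infty$, and the definition imposes the usual conditions: $C$ is holomorphic on $\C^*$, $C(qz)=\Lambda_0C(z)\Lambda_\infty^{-1}$, and $\det C$ is proportional to $\prod_k\theta_q(z/x_k)$.

Suppose instead that $q^k=0$. Then $\Gamma(qz,1/z)$ has degree less than $k$ in $z$, and $\Gamma(z,q/z)$ has degree less than $k$ in $1/z$. So \eqref{eq:M1} bounds the degree of $\Gamma$, and the equations define an affine scheme $\cM^{[k]}$ of finite type over $\C[q]/(q^k)$.

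For $k=1$, equation \eqref{eq:M1} expresses $\Gamma(0,y)$ through $C$. Hence $\cM^\diamond:=\cM^{[1]}$ is the variety of triples $(N_0,N_\infty,C)$, with $C(z)$ a matrix polynomial, such that
\[
\Lambda_0(z)C(z)\Lambda_\infty(z)^{-1}=C(0)+O(1/z),\qquad \det C(z)=c\prod_{k}(1-z/x_k),\quad c\neq0 .
\]

\subsection{Factorisation of the connection matrix}
Inverting $\RH_q$ requires a Birkhoff factorisation that is uniform at $q=0$.

\begin{lemma}\label{lem:birk}
Let $\Gamma_0$ be invertible, and consider factorisations $\Gamma=U(z)\Phi(y)$ with $\Phi(0)=I$.
\begin{enumerate}
\item[(a)] For nilpotent $q$, there is exactly one with polynomial factors.
\item[(b)] Over $\C$, fix bounds on $\|\Gamma\|$ and $\|\Gamma_0^{-1}\|$. For every sufficiently large $b$ and all sufficiently small $q$, there is exactly one with $\|U\|,\|\Phi\|\le b$.
\end{enumerate}
In both cases, $U(0)=\Gamma_0+O(q)$.
\end{lemma}
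\begin{proof}
Since $zy=q$, we must solve $\Gamma_m=\sum_{j\ge0}q^jU_{m+j}\Phi_j$ and $\Gamma_{-m}=\sum_{j\ge0}q^jU_j\Phi_{m+j}$. Eliminating $U_0$ from the second family gives the equivalent system
\begin{align*}
U_m&=\Gamma_m-\sum_{j\ge1}q^jU_{m+j}\Phi_j&&(m\ge0),\\
\Phi_m&=\Gamma_0^{-1}\Big(\Gamma_{-m}+\sum_{j\ge1}q^jU_j(\Phi_j\Phi_m-\Phi_{m+j})\Big)&&(m\ge1).
\end{align*}
The right-hand side is polynomial in the unknowns and Lipschitz on bounded sets. The unknowns enter it only through terms divisible by $q$. The iteration arguments in the proof of Proposition \ref{prop:local} therefore apply.
\end{proof}

\subsection{Crystal limit of the Riemann-Hilbert correspondence}
Let $\mathsf D$ be the group of pairs $(D_0,D_\infty)$ of invertible matrices, where $D_0$ commutes with $\Theta$ and $z^\mu$, and $D_\infty$ commutes with $K$ and $z^\nu$. It acts by
\[
(A,H)\mapsto(D_\infty AD_\infty^{-1},D_\infty HD_0^{-1}),\qquad
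\Gamma\mapsto D_0\Gamma D_\infty^{-1},\qquad \Lambda_j\mapsto D_j\Lambda_jD_j^{-1}.
\]

\begin{theorem}\label{thm:main}
For every type, the following statements hold.
\begin{enumerate}
\item[(i)] The Riemann-Hilbert map is holomorphic in a neighbourhood of $\{0\}\times\cA$ in $\C\times\cA$. In its expansion
\begin{equation}\label{eq:exp}
\RH_q=\RH^\diamond+\sum_{k\ge1}q^kR_k,
\end{equation}
each $R_k$ has finitely many non-zero components, and these are regular functions on $\cA$.
\item[(ii)] The leading term $\RH^\diamond:\cA\to\cM^\diamond$ is an isomorphism of affine varieties. It is given by the matrices $N_0^\diamond$, $N_\infty^\diamond$ of Lemma \ref{lem:fact} and by
\[
C^\diamond(z)=\Lambda_0^\diamond(z)^{-1}H^{-1}A(z).
\]
Its inverse is $H=C(0)^{-1}$, $A(z)=C(0)^{-1}\Lambda_0(z)C(z)$.
\item[(iii)] For every $k\ge1$, the truncation of \eqref{eq:exp} is a $\mathsf D$-equivariant isomorphism
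\[
\cA\times\operatorname{Spec}\C[q]/(q^k)\longrightarrow\cM^{[k]}.
\]
\item[(iv)] On any compact subset of $\cA$, $\RH_q$ is injective for small $q$. For any $b>0$, there is a compact subset of $\cA$ whose image, for small $q$, contains all points of $\cM_q$ with $\|N_0\|,\|N_\infty\|,\|\Gamma\|,|c|^{-1}\le b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:local}(b), together with Proposition \ref{prop:local}(a) applied over $S=\cO(\cA)[q]/(q^{k+1})$.

For (iii), we show that $\RH_q$ is a bijection on $S$-valued points whenever $q\in S$ is nilpotent. Take $(N_0,N_\infty,\Gamma,c)\in\cM_q$. Reducing \eqref{eq:M2} modulo $(q,z,y)$ gives $\det\Gamma_0\equiv c$ modulo $q$. So $\Gamma_0$ is invertible, and Lemma \ref{lem:birk} gives $\Gamma=U\Phi$. The matrices $U(qz)$ and $\Phi(q/z)$ are invertible constants modulo $q$, hence invertible over $S[z]$ and $S[1/z]$ respectively. Equation \eqref{eq:M1} now says that the two expressions
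\begin{equation}\label{eq:inv}
A(z):=U(qz)^{-1}\Lambda_0(z)U(z)=\Phi(1/z)\Lambda_\infty(z)\Phi(q/z)^{-1}
\end{equation}
agree. With $H=U(0)^{-1}$, they give the two conditions \eqref{eq:cosets}. Uniqueness in Lemma \ref{lem:birk} for $n=1$, applied to \eqref{eq:M2}, gives $\det U=c\,\delta_0$. This yields \eqref{eq:detA} and $c=\det H^{-1}$. Thus $(A,H)\in\cA$.

By \eqref{eq:inv} and Proposition \ref{prop:local}(a), $U$ and $\Phi$ are the canonical solutions of $(A,H)$. So $\RH_q(A,H)$ is the given point. It has no other preimage, because $\Gamma$ determines $U$, and then $U$ and $N_0$ determine $(A,H)$. The bijection is natural in $S$, so it is an isomorphism of schemes. Equivariance follows from uniqueness of the canonical solutions.

Part (ii) is the case $k=1$. There $U=C$, and the formulas are \eqref{eq:canon} and \eqref{eq:inv} at $q=0$.

For (iv), injectivity follows in the same way from Lemma \ref{lem:birk}(b). Now take a point of $\cM_q$ satisfying the stated bounds. The constant term of \eqref{eq:M2} shows that $c$ is bounded and that $\det\Gamma_0=c+O(q)$. Hence $\Gamma=U\Phi$ with bounded factors, and $U(qz)$ and $\Phi(qy)$ have bounded inverses.

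Equation \eqref{eq:inv} then holds on $|z|=1$. In its first expression the powers of $z$ are bounded below, and in its second they are bounded above. So $A$ is a Laurent polynomial, and $(A,H)\in\cA$ as before. The matrices $A$, $H$ and $H^{-1}$ are bounded independently of $q$, so $(A,H)$ lies in a fixed compact set. By Proposition \ref{prop:local}(b), $U$ and $\Phi$ are its canonical solutions once $q$ is small.
\end{proof}

When $\Theta$ and $K$ are diagonal, $\mathsf D$ is reductive, and (ii) and (iii) descend to the affine quotients by $\mathsf D$. The Fuchsian types with $n=2$ are the linear problems of the $q$-Garnier systems \cite{Sak}. For $n=d=2$, part (ii) recovers the formula for $C^\diamond$ in \cite{JRc}.

\begin{remark}\label{rem:murata}
The seven irregular linear problems of Murata \cite[\S2]{Mur}, for the $q$-Painlev\'e equations of surface types $A_4^{(1)}$ to $A_7^{(1)}$ and $A_7^{(1)\prime}$, have the form
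\[
A=A_0+zA_1+z^2\diag(\kappa_1,0),\qquad \det A=\kappa_1\kappa_2\,z^e\prod_{k=1}^p(z-x_k).
\]
Here $(e,p)$ is one of $(0,3)$, $(1,2)$, $(2,1)$, $(3,0)$, $(2,0)$, and $A_0$ has a non-zero eigenvalue. For $e=0$, we assume that its two eigenvalues are distinct. Let $H$ diagonalise $A_0$, with a non-zero eigenvalue first, and put $B=H^{-1}AH$.

Gauss decomposition shows that the type is ordinary, with $\nu=(2,e+p-2)$, $\mu=(0,e)$ and $K=\diag(\kappa_1,\kappa_2)$. By Lemma \ref{lem:fact}, the limiting Stokes data are truncated Taylor series:
\[
(N_\infty^\diamond)_{12}\equiv\frac{A_{12}(1/y)}{A_{11}(1/y)}\pmod{y^{5-e-p}},\qquad
(N_0^\diamond)_{12}\equiv\frac{B_{21}(z)}{B_{11}(z)}\pmod{z^{e+1}}.
\]
Together with $C^\diamond$, they give the crystal limit explicitly in all seven cases.
\end{remark}

\section{The later terms of the expansion}\label{s:later}
In this section, we sum the expansion \eqref{eq:exp} for Fuchsian types. We then pass to the coordinates on the Segre surface of $q\Psix$.

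\subsection{Fuchsian systems}
In the Fuchsian case, the iteration \eqref{eq:fix} is the classical infinite product for the local solutions \cite{Bir}. For a partition $\pi$, let $|\pi|$ be its size, $\ell(\pi)$ its number of parts, $j$ its largest part and $m_s$ the multiplicity of $s$. Let $r_K$ be the ratio of the smallest to the largest modulus of the eigenvalues of $K$, and define $r_\Theta$ in the same way.

\begin{proposition}\label{prop:part}
For a Fuchsian type, $C(z)=\Theta^{-1}U(qz)A(z)\Phi(q/z)$, where
\begin{align}
\Phi(q/z)&=\sum_\pi q^{|\pi|}z^{-\ell(\pi)}A_{d-m_1}A_{d-m_2}\cdots A_{d-m_j}K^{-j},\label{eq:Phisum}\\
U(qz)&=\sum_\pi q^{|\pi|}z^{\ell(\pi)}\,\Theta^{-j}H^{-1}A_{m_j}\cdots A_{m_2}A_{m_1}.\nonumber
\end{align}
The sums run over the partitions with all $m_s\le d$. They converge on the whole of $\cA$, for $|q|<r_K$ and $|q|<r_\Theta$ respectively.
\end{proposition}
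\begin{proof}
For $|q|<r_K$, the series $\sum_s|q|^s\|K^s\|\|K^{-s}\|$ converges. Hence the product
\[
\prod_{s\ge1}\Big(I+\sum_{m=1}^d(q^s/z)^mK^{s-1}A_{d-m}K^{-s}\Big),
\]
ordered from left to right, converges absolutely. It solves the first equation in \eqref{eq:canon}, so it equals $\Phi(q/z)$. On multiplying out, the powers of $K$ telescope and we obtain \eqref{eq:Phisum}. The same argument applies to $U(qz)=\lim_{j\to\infty}\Theta^{-j}H^{-1}A(q^jz)\cdots A(qz)$.
\end{proof}

\subsection{The Segre surface of $q\Psix$}\label{ss:segre}
We recall the setting of \cite{JR,JRc}. Take $n=d=2$ and
\[
K=\diag(\kappa_\infty,\kappa_\infty^{-1}),\quad \Theta=t\diag(\kappa_0,\kappa_0^{-1}),\quad
(x_1,\dots,x_4)=(\kappa_tt,\kappa_t^{-1}t,\kappa_1,\kappa_1^{-1}).
\]
We assume that none of the quantities
\begin{equation}\label{eq:list}
\kappa_0^2,\quad\kappa_t^2,\quad\kappa_1^2,\quad\kappa_\infty^2,\quad t\kappa_t^{\pm1}\kappa_1^{\pm1},\quad t\kappa_0^{\pm1}\kappa_\infty^{\pm1},\quad \kappa_0^{\pm1}\kappa_t^{\pm1}\kappa_1^{\pm1}\kappa_\infty^{\pm1}
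\end{equation}
equals $1$. The dependent variables $(f,g)$ of $q\Psix$ are defined by
\begin{equation}\label{eq:fg}
A_{12}(f)=0,\qquad A_{22}(f)=(f-\kappa_1)(f-\kappa_1^{-1})\,g .
\end{equation}
By \cite[Lemma 2.5]{JRc}, they identify the matrices $A$, modulo diagonal conjugation, with the surface $\mathfrak X_t$. This is the initial value space with one exceptional line removed.

Let $v_a=(v_a^x,v_a^y)$ span the row space of the rank-one matrix $C(x_a)$. The Tyurin parameters are $\rho_a=v_a^x/v_a^y$. For $\{i,j,k,l\}=\{1,2,3,4\}$, with $i<j$ and $k<l$, put
\begin{equation}\label{eq:T}
T_{ij}=-\kappa_0\kappa_t\kappa_1\kappa_\infty\sgn(k,l,i,j)\,x_jx_l\;
\theta_q\Big(\frac{x_i}{x_j},\frac{x_k}{x_l},\frac{x_ix_j}{t\kappa_0\kappa_\infty},\frac{\kappa_\infty x_kx_l}{t\kappa_0}\Big).
\end{equation}
Using $\theta_q(1/z)=-\theta_q(z)/z$, these are the six coefficients listed in \cite[\S3.1]{JRc}. The monodromy coordinates are
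\begin{equation}\label{eq:eta}
\eta_{ij}=\frac{T_{ij}\,v_i^xv_j^xv_k^yv_l^y}{\theta_q(\kappa_0,\kappa_0^{-1})\,\widehat T(v)},\qquad
\widehat T(v)=\sum_{i<j}T_{ij}\big|_{\kappa_0=1}\,v_i^xv_j^xv_k^yv_l^y .
\end{equation}
They lie on an affine Segre surface. It is cut out by two linear equations, $\sum\eta_{ij}=0$ and $\sum a_{ij}\eta_{ij}=1$, and by fixed non-zero ratios between $\eta_{12}\eta_{34}$, $\eta_{13}\eta_{24}$ and $\eta_{14}\eta_{23}$. By \cite[Theorem 3.5]{JRc}, $\eta^\diamond$ is an isomorphism from $\mathfrak X_t$ onto the limiting surface.

For small $q$, the matrices $U(qx_a)$ and $\Phi(q/x_a)$ are invertible. By Proposition \ref{prop:part}, we may therefore take
\begin{equation}\label{eq:v}
v_a=v_a^\diamond\,\Phi(q/x_a),
\end{equation}
where $v_a^\diamond$ is a non-zero row of $A(x_a)$. The obstacle to a closed formula is the denominator $\widehat T(v)$. The next lemma, which rests on Abel's identity for a Casoratian, evaluates it.

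\begin{lemma}\label{lem:abel}
We have $\widehat T^\diamond(v^\diamond)\neq0$ and, for small $q$,
\[
\widehat T(v)=\widehat T^\diamond(v^\diamond)\,\langle\kappa_0\rangle^2\prod_{a,b=1}^4(qx_a/x_b;q)_\infty .
\]
\end{lemma}
\begin{proof}
We first write $\widehat T(v)$ as a determinant. Let $\phi(z)=\sum_{m\in\Z}\phi_mz^m$ be the $4\times2$ matrix determined by
\[
t\,\phi(z)=z^2\phi(qz)K,\qquad [\phi_0,\phi_1]=I_4 .
\]
Thus $\phi_{m+2}=q^m\phi_mK/t$. The non-zero entries in each column of $\phi$ are
\[
e_0(z)=\sum_mq^{m(m-1)}\alpha^mz^{2m},\qquad e_1(z)=\sum_mq^{m^2}\alpha^mz^{2m+1},
\]
with $\alpha=\kappa_\infty/t$ in the first column and $\alpha=\kappa_\infty^{-1}/t$ in the second. Multiplying two theta series gives
\[
e_0(x)e_1(x')-e_1(x)e_0(x')=x'\,\theta_q(x/x',\alpha xx').
\]
Put $w_a=(v_a^y,-v_a^x)^T$. Laplace expansion and \eqref{eq:T} show that $\widehat T(v)$ equals $\det[\phi(x_a)w_a]_{a=1}^4$, up to a non-zero factor independent of $q$.

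By \eqref{eq:v}, $w_a=\adj\Phi(q/x_a)\,w_a^\diamond$. Moreover, $\det\Phi(q/x_a)=\prod_b(qx_b/x_a;q)_\infty$. So, with $\psi(z)=\phi(z)\Phi(q/z)^{-1}$ and $D(q)=\det[\psi(x_a)w_a^\diamond]_{a=1}^4$, it suffices to prove that
\begin{equation}\label{eq:D}
D(q)=D(0)\langle\kappa_0\rangle^2,\qquad D(0)\ne0 .
\end{equation}

Take $q\neq0$ small, and choose $\varrho$ with $\max_a|qx_a|<\varrho<\min_a|x_a|$. Then $\psi$ is holomorphic for $|z|\ge\varrho$, and $t\,\psi(z)=\psi(qz)A(z)$ by \eqref{eq:canon}. Its Laurent coefficients satisfy
\[
\psi_{m+2}(t-q^{m+2}A_0)=q^{m+1}\psi_{m+1}A_1+q^m\psi_mK .
\]
Hence the Casoratian $W_m=\det[\psi_m,\psi_{m+1}]$ obeys $W_{m+1}\det(t-q^{m+2}A_0)=q^{2m}W_m$. In the same way, $\det[\phi_m,\phi_{m+1}]=q^{m(m-1)}t^{-2m}$.

Write $\Phi(q/z)^{-1}=I+\sum_{s\ge1}\chi_sz^{-s}$. From $\phi_{m+2s}=q^{sm+s(s-1)}\phi_m(K/t)^s$, we get
\[
[\psi_m,\psi_{m+1}]=[\phi_m,\phi_{m+1}]\left(\begin{bmatrix}I&0\\ \chi_1&I\end{bmatrix}+O(q^m)\right)\qquad(m\to+\infty).
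\]
This fixes the solution of the recurrence:
\[
W_m=q^{m(m-1)}t^{-2m}\prod_{s\ge m+2}(1-q^s\kappa_0)(1-q^s\kappa_0^{-1}).
\]
Extracting $q^{2s}$ from each factor with $s<0$, we find
\begin{equation}\label{eq:lim}
\lim_{m\to-\infty}t^{2m}q^{4m+2}W_m=(1-\kappa_0)(1-\kappa_0^{-1})\langle\kappa_0\rangle^2 .
\end{equation}

We now compute this limit a second time. In $|z|\ge\varrho$, the function $\psi(qz)=t\,\psi(z)A(z)^{-1}$ has at most simple poles at the $x_a$. The residue of $A^{-1}$ at $x_a$ is $w_a^\diamond u_a$, for a row $u_a$ independent of $q$. By Cauchy's formula,
\[
q^m\psi_m=t\sum_{a=1}^4\psi(x_a)w_a^\diamond\,u_a\,x_a^{-m-1}+O(\varrho^{-m})\qquad(m\to-\infty).
\]
Substitute this into $q^{4m+2}W_m=\det[q^m\psi_m,q^{m+1}\psi_{m+1}]$ and expand by the Cauchy-Binet formula. The main term is proportional to $\prod_ax_a^{-m}=t^{-2m}$. In every other term, at least one factor $x_a^{-m}$ is replaced by $O(\varrho^{-m})$, which is exponentially smaller.

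So the limit \eqref{eq:lim} equals $D(q)V$, where $V$ is the determinant with rows $t\,(u_a/x_a,\,u_a/x_a^2)$. Since $V$ does not depend on $q$ and $\kappa_0\ne1$, letting $q\to0$ gives \eqref{eq:D}.
\end{proof}

\begin{theorem}\label{thm:pvi}
For small $q$, uniformly on $\mathfrak X_t$, the Riemann-Hilbert map of $q\Psix$ is
\begin{multline}\label{eq:closed}
\eta_{ij}=\eta_{ij}^\diamond\;\Pi_{ij}(q)\prod_{a\in\{i,j\}}\Big(\Phi_{11}(q/x_a)+\frac{\Phi_{21}(q/x_a)}{\rho_a^\diamond}\Big)\\
\times\prod_{b\in\{k,l\}}\Big(\Phi_{22}(q/x_b)+\rho_b^\diamond\,\Phi_{12}(q/x_b)\Big).
\end{multline}
Here $\Phi$ is the series \eqref{eq:Phisum} and, with $\xi=x_ix_j/(t\kappa_\infty)$,
\[
\Pi_{ij}(q)=\frac{\langle\kappa_0\xi\rangle\,\langle\kappa_0^{-1}\xi\rangle}{(q;q)_\infty^2\,\langle\kappa_0\rangle^4\prod_{a\in\{i,j\},\,b\in\{k,l\}}\langle x_a/x_b\rangle}.
\]
Every Taylor coefficient of $\eta_{ij}$ at $q=0$ is a regular function on $\mathfrak X_t$, and hence a polynomial in $\eta^\diamond$.
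\end{theorem}
\begin{proof}
Equation \eqref{eq:T} and $x_1x_2x_3x_4=t^2$ give
\[
T_{ij}=T_{ij}^\diamond\,(q;q)_\infty^4\,\langle x_i/x_j\rangle\langle x_k/x_l\rangle\langle\kappa_0\xi\rangle\langle\kappa_0^{-1}\xi\rangle .
\]
We also have $\prod_{a,b}(qx_a/x_b;q)_\infty=(q;q)_\infty^4\prod_{a<b}\langle x_a/x_b\rangle$. Substituting these and Lemma \ref{lem:abel} into \eqref{eq:eta} yields
\[
\eta_{ij}=\Pi_{ij}(q)\,\frac{T_{ij}^\diamond\;v_i^xv_j^xv_k^yv_l^y}{(1-\kappa_0)(1-\kappa_0^{-1})\,\widehat T^\diamond(v^\diamond)} .
\]
By \eqref{eq:v}, this is \eqref{eq:closed}. Locally in $A$, each $v_a^\diamond$ is a fixed row of $A(x_a)$. The Taylor coefficients of the numerator are then polynomial in $A$, and the denominator does not vanish. So the coefficients of $\eta_{ij}$ are regular in $A$. They are invariant under diagonal conjugation, and therefore regular on $\mathfrak X_t$.
\end{proof}

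For example, with $\beta=A_1K^{-1}$, the coefficient of $q$ in $\eta_{ij}/\eta_{ij}^\diamond$ is
\begin{multline*}
2+(\kappa_0+\kappa_0^{-1})(4-\xi-\xi^{-1})+\sum_{a,b}\Big(\frac{x_a}{x_b}+\frac{x_b}{x_a}\Big)\\
+\sum_a\frac{\beta_{11}+\beta_{21}/\rho_a^\diamond}{x_a}+\sum_b\frac{\beta_{22}+\beta_{12}\,\rho_b^\diamond}{x_b},
\end{multline*}
where $a$ runs over $\{i,j\}$ and $b$ over $\{k,l\}$.

\section{Other scalings}\label{s:scal}
In this section, the coefficients and parameters may tend to $0$ or $\infty$ with $q$. The contraction argument of \S\ref{s:lin} then no longer applies, and we work over a field of Laurent series instead.

\subsection{Fuchsian systems over Laurent series}
Let $Z$ be an irreducible variety. Give $L=\C(Z)((\epsilon))$ its $\epsilon$-adic absolute value. Consider a system \eqref{eq:fuchs} over $L$, with $\Theta$ and $K$ diagonal. Assume that $q$, $\Theta_{ii}$, $K_{ii}$ and $x_k$ lie in $\C(\epsilon)^*$, that $q$ vanishes at $\epsilon=0$, and that
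\begin{equation}\label{eq:nonres}
\Theta_{ii}/\Theta_{jj},\quad K_{ii}/K_{jj},\quad x_k/x_l\ \notin\ q^\Z\qquad(i\ne j,\ k\ne l).
\end{equation}

The coefficients of $\Phi$ are determined by
\[
\Phi_mK-q^mK\Phi_m=\sum_{s=1}^dq^{m-s}A_{d-s}\Phi_{m-s}.
\]
Each $K_{jj}-q^mK_{ii}$ is non-zero, and it is asymptotic to $K_{jj}$ for large $m$. So, in the max-norm, there is an $a\ge0$ such that $|\Phi_m|\le|\epsilon|^{m-a}\max_{1\le s\le d}|\Phi_{m-s}|$. Induction gives
\begin{equation}\label{eq:decay}
|\Phi_m|\le|\epsilon|^{m^2/(2d)-am}.
\end{equation}
A similar bound holds for $U$. Thus $\Phi$ and $U$ are entire over $L$, and the entries of $C$ lie in the ring $\cO_L$ of Laurent series in $z$ that converge for all $z\ne0$.

If $A$ is rational in $\epsilon$, then \eqref{eq:decay} also holds for the complex absolute value, for small $\epsilon$, locally uniformly on a Zariski open subset of $Z$. In that case $\Phi(q/x_k)$ is meromorphic at $\epsilon=0$, and its Laurent expansion is the formal one.

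The zeros of $\det C=c\,\delta_0(z)\delta_\infty(q/z)$ are simple and form the sets $x_kq^\Z$. The \emph{Tyurin lines} are
\[
\ker C(x_k)=\ker\big(A(x_k)\Phi(q/x_k)\big)\subset L^n\qquad(1\le k\le nd).
\]

\begin{theorem}\label{thm:scal}
Let $E$ be a closed subfield of $L$ containing $\C((\epsilon))$. Then $A$ is defined over $E$ if and only if all the Tyurin lines are defined over $E$.
\end{theorem}
\begin{proof}
If $A$ is defined over $E$, then so is $\Phi$, and hence so are the lines.

For the converse, we use two standard facts. First, a quotient of elements of $\cO_L$ that has no poles lies in $\cO_L$, by Weierstrass division \cite{FP}. Second, $E$ is complete and discretely valued, so the Hahn-Banach theorem holds over $E$ \cite{Ing}. Thus, for every non-zero element of $L$, some continuous $E$-linear map $\mathsf p:L\to E$ sends it to $1$. We apply such maps to series coefficient by coefficient. This preserves convergence and commutes with evaluation at points of $E$.

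We first show that $C$ can be taken over $E$. Let $C_i$ be its $i$th row, and choose $\mathsf p$ with $\chi:=\mathsf p(C_i)\ne0$. Like $C_i$, the row $\chi$ satisfies $\Theta_{ii}\chi(z)=z^d\chi(qz)K$, and $\chi(x_k)$ annihilates the $k$th Tyurin line. That line contains the columns of $\adj C(x_k)$. So $\sigma=\chi C^{-1}$ has no pole at any $x_k$.

Since $\sigma(qz)=\Theta_{ii}\,\sigma(z)\Theta^{-1}$, the row $\sigma$ has no poles at all. Comparing Laurent coefficients and using \eqref{eq:nonres} shows that $\sigma$ is a constant multiple of the $i$th unit row. Hence a non-zero multiple of $C_i$ is defined over $E$. After rescaling the columns of $H$, which does not change $A$, the matrix $C$ is defined over $E$.

Now choose $\mathsf p$ with $\mathsf p(1)=1$, and apply it to the identity
\[
C(z)\adj\Phi(q/z)=\delta_\infty(q/z)\,U(z).
\]
With $U'=\mathsf p(U)$ and $V'=\mathsf p(\adj\Phi)$, we get $C(z)V'(q/z)=\delta_\infty(q/z)U'(z)$ and $V'(0)=I$. Therefore
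\[
X(z):=U(z)^{-1}U'(z)=\frac{\Phi(q/z)V'(q/z)}{\delta_\infty(q/z)} .
\]
The first expression can have poles only at $x_kq^{-m}$ with $m\ge0$. The second can have poles only at $x_kq^m$ with $m\ge1$. These sets are disjoint, so $X$ has entries in $\cO_L$.

Near $0$, $X$ is a power series in $z$. Near $\infty$, it is a power series in $1/z$ with constant term $I$. Thus $X=I$. So $U=U'$ is defined over $E$, and so is $A=U(qz)^{-1}\Theta\,U(z)$.
\end{proof}

\subsection{Scalings of $q\Psix$}
By a \emph{scaling} we mean two choices. The first is $q,t,\kappa_0,\kappa_t,\kappa_1,\kappa_\infty\in\C(\epsilon)^*$, such that $q$ vanishes at $\epsilon=0$ and none of the quantities \eqref{eq:list} lies in $q^\Z$. The second is a bi-rational change of variables $(f,g)\leftrightarrow(F,G)$ defined over $\C(\epsilon)$.

The basic examples have $q=\epsilon^Q$, $t=t_0\epsilon^T$, $f=\epsilon^aF$ and $g=\epsilon^bG$, with monomial parameters $\kappa_j$. These are the ultra-discrete scalings with commensurable exponents. Scalings centred on the exceptional line omitted from $\mathfrak X_t$ are also allowed.

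\begin{corollary}\label{cor:scal}
In every scaling, and for generic $(F,G)$, the coordinates $\eta_{ij}$ are meromorphic at $\epsilon=0$, with Laurent coefficients in $\C(F,G)$. For every $m\geq1$, there are rational functions $\xi_1,\xi_2$ of $\epsilon$ and $\eta$ such that
\[
\xi_1=F+O(\epsilon^m),\qquad \xi_2=G+O(\epsilon^m).
\]
In particular, the finite limits of rational functions of $\epsilon$ and $\eta$ form exactly the field $\C(F,G)$.
\end{corollary}
\begin{proof}
Take $L=\C(F,G)((\epsilon))$. The matrix $A$ can be chosen rational in $(F,G,\epsilon)$ \cite[\S2.2]{JRc}. So the vectors \eqref{eq:v} and the $T_{ij}$ are meromorphic at $\epsilon=0$, with expansions in $L$.

For small $\epsilon\ne0$, none of the numbers \eqref{eq:list} lies in $q^\Z$. Then $\widehat T(v)\neq0$ \cite{JR}, and $\eta$ is a bi-holomorphism from the initial value space onto the Segre surface \cite{Rof}; both facts are recalled in \cite[\S3]{JRc}. No $\eta_{ij}$ vanishes identically on this surface. Indeed, where one coordinate vanishes, three do, and the two linear equations leave at most a line. Hence the $\eta_{ij}$ are non-zero elements of $L$, and so are the $\rho_a$. This proves the first claim.

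Let $E$ be the closure of $\C(\epsilon,\eta)$ in $L$. It contains $\C((\epsilon))$, and hence the $T_{ij}$. Since $\eta_{ij}/T_{ij}$ is proportional to $\rho_i\rho_j$, it also contains all the ratios $\rho_a/\rho_4$. Conjugate $A$ by a diagonal matrix over $L$ so that $\rho_4=1$. The Tyurin lines are now defined over $E$, so $A$ is too, by Theorem \ref{thm:scal}. By \eqref{eq:fg}, $f$ and $g$ lie in $E$. Hence so do $F$ and $G$, and $E=L$. This density statement gives the remaining claims.
\end{proof}

The last assertion is the sense in which the limit is bi-rational. The function field of the limiting monodromy surface is identified with that of the scaled initial values. In the unscaled case, this is the bi-rationality of $\eta^\diamond$ found in \cite{JRc}. In other scalings, the $\eta_{ij}$ may have to be replaced by rational combinations such as $\xi_1$ and $\xi_2$.

\section{Conclusion}\label{s:conc}
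We have shown that the algebraic crystal limit found in \cite{JRc} occurs for all rational linear $q$-difference systems, and that it persists to every order in $q$. For $q\Psix$, we obtained the full expansion in closed form and proved bi-rationality in every scaling by rational powers of $q$.

Some questions remain. For Fuchsian types, our radius of convergence is independent of the point of $\cA$. For irregular types, we have proved only that it is locally uniform. The results of \S\ref{s:scal} are restricted to Fuchsian systems and commensurable exponents, and Corollary \ref{cor:scal} does not give the functions $\xi_1,\xi_2$ explicitly. It would be interesting to determine them, and to describe how they change with the exponents of the scaling.

\end{document}
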